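\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Warren's interlacing theorem by coupling and the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Warren's theorem that $n+1$ Brownian motions reflected off a Dyson process with $n$ particles form a Dyson process themselves. The intertwining behind the theorem is obtained from the chain rule and a one-dimensional coupling, with no formula for the transition probabilities.
\end{abstract}

\section{Introduction}

Dyson \cite{dyson} showed that the spectrum $Y_1(t)\leq\ldots\leq Y_n(t)$ of a Hermitian Brownian motion moves according to the equations
\begin{equation}
\label{dyson}
Y_i(t)=y_i+\beta_i(t)+\sum_{j\neq i}\int_0^t\frac{ds}{Y_i(s)-Y_j(s)},
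\end{equation}
with $\beta$ a standard Brownian motion in ${\mathbf R}^n$. The particles of this {\em Dyson process} cut the line into $n+1$ moving intervals. Place a reflected Brownian motion in each of them, so that $X_1\leq Y_1\leq X_2\leq\ldots\leq Y_n\leq X_{n+1}$ and
\begin{equation}
\label{reflect}
X_i(t)=x_i+\gamma_i(t)+L_i^-(t)-L_i^+(t).
\end{equation}
The Brownian motion $\gamma$ in ${\mathbf R}^{n+1}$ is independent of $Y$. The continuous non-decreasing processes $L_i^-$ and $L_i^+$ start at zero and grow only on $\{X_i=Y_{i-1}\}$ and $\{X_i=Y_i\}$ respectively, with $L_1^-=L_{n+1}^+=0$. Warren \cite[Proposition 5]{warren} discovered that {\em if all the particles start from the origin, then $X$ is a Dyson process with $n+1$ particles.} This is Proposition \ref{main} below. Iterating it gives his diffusion in the Gelfand-Tsetlin cone, and with it the last passage formula for the largest eigenvalue due to Baryshnikov \cite{baryshnikov} and Gravner, Tracy and Widom \cite{gtw}.

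The theorem follows, by an argument of Rogers and Pitman \cite{rp}, from an intertwining of two semigroups, and the work lies in establishing the intertwining. Warren exhibits a block determinant of order $2n+1$, identifies it as the transition density of the driftless system by checking a heat equation, its boundary conditions and a singular initial condition, and then integrates it. Assiotis, O'Connell and Warren \cite{aow} extend this method to other diffusions. Budway, Pal and Shkolnikov \cite{bps} reprove the theorem within a general theory of intertwined diffusions. That theory works with generators, and so calls for control of their domains; see the core criterion which Sun \cite{sun} proves in extending it. Finally, as Gorin and Shkolnikov \cite{gs} point out, one can take a diffusive limit of the lattice results of Borodin and Ferrari \cite{bf} or Warren and Windridge \cite{ww}.

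The proof given here uses no transition density, dual process, generator domain or scaling limit. We integrate the expectation $u(t,x,y)$ of a test function over those $y$ which interlace with $x$ {\em and keep a distance $\epsilon$ from it.} In that region $u$ is smooth, because the process is locally a Brownian motion. The chain rule shows that the integral solves the heat equation in $x$ up to some mixed derivatives. Each of these is $O(\epsilon)$ for the same reason: two Brownian motions which start close together are likely to meet.

The ingredients have precedents. Differentiating an integral over a moving domain is also the basis of the approach in \cite{bps,sun}, which is the closest to ours. The fact that a reflected path forgets its starting point on touching the barrier is familiar, and underlies the derivative formulae of Deuschel and Zambotti \cite{dz} and Andres \cite{andres}. Our contribution is to notice that, once the domain of integration is shrunk, the crudest form of this fact replaces all regularity theory at the boundary.

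Section 2 contains the whole of this argument. Section 3 deduces the theorem just as in \cite{warren}, whose notation we largely keep. The last two sections are not needed for the theorem. They recover its consequences for the Gelfand-Tsetlin cone. Warren's formula for the transition density is a separate result, which we neither use nor reprove.

\section{An intertwining between killed Brownian motions}

Let $W^n=\{y\in{\mathbf R}^n:y_1<\ldots<y_n\}$, and let $P^n_t$ be the semigroup of Brownian motion killed on leaving $W^n$. Put
\[
W^{n+1,n}=\{(x,y)\in{\mathbf R}^{n+1}\times W^n: x_1\leq y_1\leq x_2\leq\ldots\leq y_n\leq x_{n+1}\}.
\]
In this section we drop the drift from \eqref{dyson}. Thus for $(x,y)\in W^{n+1,n}$ we take $Y=y+\beta$ up to its exit time $\tau$ from $W^n$, and let $X$ solve \eqref{reflect} on $[0,\tau)$.

As long as its barriers are apart, $X_i$ is constructed path by path, by applying Skorokhod's lemma \cite[Lemma VI.2.1]{ry} at each barrier in turn. If $X_i$ and $X_i'$ are two solutions with the same barriers and the same $\gamma_i$, then
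\begin{equation}
\label{contract}
t\mapsto|X_i(t)-X_i'(t)|\quad\text{is non-increasing.}
\end{equation}
Indeed their difference has finite variation, and a particle at a barrier is pushed in the direction of the other particle, so that $(X_i-X_i')\,d(X_i-X_i')\leq0$. In particular the solution is unique, and $(X,Y)$ inherits the strong Markov property from $(\gamma,\beta)$. Its killed semigroup is
\[
Q_tf(x,y)={\mathbf E}_{x,y}\bigl[f(X(t),Y(t));\,t<\tau\bigr].
\]

\begin{lemma}
\label{estimates}
Let $f$ be smooth on ${\mathbf R}^{2n+1}$, with $|f|\leq1$ and $|\nabla f|\leq1$. In the interior of $W^{n+1,n}$ the function $u(t,x,y)=Q_tf(x,y)$ is continuous for $t\geq0$. For $t>0$ it is smooth there, solves $\partial_tu=\frac12\Delta u$, and satisfies
\begin{equation}
\label{bounds}
|u|\leq\frac{y_{j+1}-y_j}{\sqrt t},\qquad
|\partial_{x_{j+1}}u|\leq\frac{x_{j+1}-y_j}{\sqrt t},\qquad
|\partial_{x_j}u|\leq\frac{y_j-x_j}{\sqrt t},
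\end{equation}
where $1\leq j<n$ in the first bound and $1\leq j\leq n$ in the others.
\end{lemma}

\begin{proof}
The regularity is the usual consequence of the mean value property. Until its exit time $\sigma$ from a small cube in the interior, $Z=(X,Y)$ is a Brownian motion, and
\[
u(t,z)={\mathbf E}_z\bigl[f(Z(t));\,t<\sigma\bigr]+{\mathbf E}_z\bigl[u(t-\sigma,Z(\sigma));\,\sigma\leq t\bigr].
\]
This is the Poisson integral for the heat equation in the cube, with initial data $f$ and bounded lateral data. Inside the cube it is therefore a smooth solution, which tends to $f$ locally uniformly as $t\downarrow0$.

By the reflection principle, two independent Brownian motions started a distance $d$ apart fail to meet during $[0,t]$ with probability at most $d/\sqrt t$. Applied to $Y_j$ and $Y_{j+1}$, this gives the first bound.

For the second, lower $x_{j+1}$ by a small $\delta>0$, keeping $\beta$ and $\gamma$ fixed. The only coordinate affected is $X_{j+1}$. Call its new path $X'_{j+1}$; by \eqref{contract} it stays within $\delta$ of the old one. Suppose the two paths differ at time $t<\tau$. Then \eqref{contract} shows that $X_{j+1}>X'_{j+1}\geq Y_j$ throughout $[0,t]$. Hence $L^-_{j+1}(t)=0$, and so
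\[
x_{j+1}+\gamma_{j+1}\;\geq\;X_{j+1}\;>\;y_j+\beta_j\qquad\text{on }[0,t].
\]
The two outer Brownian motions have thus failed to meet. Consequently $u$ changes by at most $\delta(x_{j+1}-y_j)/\sqrt t$, which is the second bound. The third is its mirror image.
\end{proof}

For $x\in W^{n+1}$ let $W^n(x)$ be the box $\prod_{j=1}^n(x_j,x_{j+1})$, and define
\[
\Lambda f(x)=\int_{W^n(x)}f(x,y)\,dy.
\]

\begin{proposition}
\label{killed}
For every $t>0$ we have $\Lambda Q_t=P^{n+1}_t\Lambda$.
\end{proposition}

\begin{proof}
At each $x$ both sides are finite measures, so it is enough to test them on a function $f$ as in Lemma \ref{estimates}. With $u=Q_tf$ and $a,b\in W^n(x)$, set
\[
G(t,x,a,b)=\int_{a_1}^{b_1}\!\!\cdots\!\int_{a_n}^{b_n}u(t,x,y)\,dy_n\ldots dy_1.
\]
By the fundamental theorem of calculus, $(\partial_{a_j}^2+\partial_{b_j}^2)G$ is the integral of $\partial_{y_j}^2u$. So $G$ solves the heat equation in the $3n+1$ variables $(x,a,b)$.

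When all the gaps $x_{j+1}-x_j$ are at least $2\epsilon$, let $U_\epsilon(t,x)$ be the value of $G$ at
\[
a_j=x_j+\epsilon,\qquad b_j=x_{j+1}-\epsilon.
\]
It vanishes if some gap equals $2\epsilon$. By the chain rule,
\begin{equation}
\label{chain}
\bigl(\tfrac12\Delta-\partial_t\bigr)U_\epsilon
=\sum_{j=1}^{n-1}\partial_{b_j}\partial_{a_{j+1}}G
+\sum_{j=1}^n\partial_{x_{j+1}}\partial_{b_j}G
+\sum_{j=1}^n\partial_{x_j}\partial_{a_j}G.
\end{equation}
The three sums match the three bounds in \eqref{bounds}. Up to sign, their terms are integrals over faces of the box $\prod_k[a_k,b_k]$: of $u$ over a face on which $y_{j+1}-y_j=2\epsilon$, of $\partial_{x_{j+1}}u$ over the face $x_{j+1}-y_j=\epsilon$, and of $\partial_{x_j}u$ over the face $y_j-x_j=\epsilon$. The box and each of its faces have volume at most $\rho(x)=(1+x_{n+1}-x_1)^n$. Therefore
\[
|U_\epsilon|\leq\rho,\qquad
\bigl|\bigl(\tfrac12\Delta-\partial_t\bigr)U_\epsilon\bigr|\leq\frac{6n\epsilon}{\sqrt t}\,\rho.
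\]

Fix $x\in W^{n+1}$ and take $2\epsilon$ smaller than its gaps. Let $B$ be a Brownian motion in ${\mathbf R}^{n+1}$ started at $x$, and $\sigma_\epsilon$ the first time one of its gaps equals $2\epsilon$. Apply It\^o's formula to $U_\epsilon(t-s,B(s))$ for $s<t$, stopped at $\sigma_\epsilon$. The local martingale part is dominated by a multiple of the integrable variable $\rho^*=\sup_{s\leq t}\rho(B(s))$. Taking expectations and letting $s\uparrow t$, we get
\[
\Bigl|U_\epsilon(t,x)-{\mathbf E}\bigl[U_\epsilon(0,B(t));\,t<\sigma_\epsilon\bigr]\Bigr|
\leq12n\epsilon\sqrt t\;{\mathbf E}[\rho^*].
\]
As $\epsilon\downarrow0$ the two terms on the left tend, by dominated convergence, to $\Lambda Q_tf(x)$ and $P_t^{n+1}\Lambda f(x)$.
\end{proof}

\section{Passage to Dyson's Brownian motions}

We need only the standard description of the Dyson process, for which see \cite{dyson,oy}. Let $h_n(y)=\prod_{i<j}(y_j-y_i)$. Weighting the law of $Y=y+\beta$ by the martingale $h_n(Y(t\wedge\tau))/h_n(y)$ produces the solution of \eqref{dyson}, whose semigroup is thus $P^{n,+}_tg=h_n^{-1}P^n_t(h_ng)$. As $y\to0$ the measures $P_t^{n,+}(y,\cdot)$ converge weakly to the probability measure
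\begin{equation}
\label{mu}
\mu^n_t(dy)=c_n\,t^{-n^2/2}\,e^{-|y|^2/(2t)}\,h_n(y)^2\,dy\qquad\text{on }W^n.
\end{equation}
These measures form the entrance law of the Dyson process started from the origin, whose law we denote by ${\mathbf P}^{n,+}_0$.

Apply the same weight to the pair $(X,Y)$ of the previous section. The weight depends on $Y$ alone, so $\gamma$ is still a Brownian motion independent of $Y$. Hence the system \eqref{dyson}, \eqref{reflect} has the semigroup $Q_t^+f=h_n^{-1}Q_t(h_nf)$, where $h_n$ is evaluated at $y$. Define
\[
\lambda^n(x,y)=n!\,\frac{h_n(y)}{h_{n+1}(x)},\qquad
\Lambda^+f(x)=\int_{W^n(x)}\lambda^n(x,y)f(x,y)\,dy.
\]
Integrating the Vandermonde determinant $h_n(y)=\det\{y_i^{j-1}\}$ row by row gives $\Lambda h_n(x)=\det\{(x_{i+1}^j-x_i^j)/j\}=h_{n+1}(x)/n!$, so $\Lambda^+$ is a Markov kernel. Proposition \ref{killed}, applied to $h_nf$ with $f\geq0$ and multiplied by $n!/h_{n+1}$, reads
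\begin{equation}
\label{intertwine}
\Lambda^+Q_t^+=P_t^{n+1,+}\Lambda^+.
\end{equation}
Warren's theorem, together with his entrance law and filtering property, now follows.

\begin{proposition}
\label{main}
The probability measures $\nu^n_t(dx,dy)=\mu^{n+1}_t(dx)\lambda^n(x,y)\,dy$ on $W^{n+1,n}$ form an entrance law for the system \eqref{dyson}, \eqref{reflect}. Let ${\mathbf Q}^{n,+}_{0,0}$ be the law of the corresponding Markov process $(X,Y)$. Under ${\mathbf Q}^{n,+}_{0,0}$ the process $X$ is a Dyson process with $n+1$ particles started from the origin. Moreover, for $t>0$, the conditional law of $Y(t)$ given $\bigl(X(s);s\leq t\bigr)$ has density $\lambda^n(X(t),\cdot)$ on $W^n(X(t))$.
\end{proposition}

\begin{proof}
Write $\mu_t$ and $P^+_t$ for $\mu^{n+1}_t$ and $P^{n+1,+}_t$. Since $\nu^n_t=\mu_t\Lambda^+$, relation \eqref{intertwine} gives $\nu^n_sQ^+_t=\mu_sP^+_t\Lambda^+=\nu^n_{s+t}$.

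The rest is the argument of \cite{rp}. Take $0<t_1<\ldots<t_k$, bounded Borel functions $g_1,\ldots,g_k$ of $x$, and a bounded Borel function $f$ of $(x,y)$. Multiplication by $g_i$ commutes with $\Lambda^+$, so \eqref{intertwine} lets us move $\Lambda^+$ from left to right:
\begin{align*}
{\mathbf Q}^{n,+}_{0,0}\Bigl[f\bigl(X(t_k),Y(t_k)\bigr)\prod_{i=1}^kg_i\bigl(X(t_i)\bigr)\Bigr]
&=\mu_{t_1}\Lambda^+g_1Q^+_{t_2-t_1}g_2\cdots Q^+_{t_k-t_{k-1}}g_kf\\
&=\mu_{t_1}g_1P^+_{t_2-t_1}g_2\cdots P^+_{t_k-t_{k-1}}g_k\Lambda^+f.
\end{align*}
The choice $f=1$ shows that $X$ has the law ${\mathbf P}_0^{n+1,+}$. In particular $X(t)$, and by interlacing $Y(t)$, tend to the origin as $t\downarrow0$. A general $f$ gives the conditional law.
\end{proof}

The same computation applies if $X(0)=x\in W^{n+1}$ and $Y(0)$ has density $\lambda^n(x,\cdot)$. It shows that $X$ is then a Dyson process started from $x$.

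\section{Iteration in the Gelfand-Tsetlin cone}

Following \cite{warren}, we have started the pair $(X,Y)$ from the origin by means of an entrance law. One may equally well solve the equations from the origin, and this is more convenient for iteration. The next lemma is proved in the final section.

\begin{lemma}
\label{origin}
Let $Y$ have the law ${\mathbf P}^{n,+}_0$ and let $\gamma$ be an independent Brownian motion in ${\mathbf R}^{n+1}$. There is exactly one process $X$ which is interlaced with $Y$ and solves \eqref{reflect} with $x=0$. It is a function of $(Y,\gamma)$, and $(X,Y)$ has the law ${\mathbf Q}^{n,+}_{0,0}$.
\end{lemma}

Take independent Brownian motions $\gamma^k$ in ${\mathbf R}^k$, for $1\leq k\leq n$. Put $X^1=\gamma^1$, and let $X^{k+1}$ solve \eqref{reflect} from the origin, driven by $\gamma^{k+1}$ and with barriers $X^k$. Consecutive levels interlace, which is to say that $(X^1,\ldots,X^n)$ lives in the Gelfand-Tsetlin cone. We recover \cite[Proposition 6]{warren}.

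\begin{proposition}
The process $(X^1,\ldots,X^n)$ is well defined, and $X^k$ has the law ${\mathbf P}_0^{k,+}$ for each $k$.
\end{proposition}

\begin{proof}
Suppose that $X^k$ has this law and is a function of $\gamma^1,\ldots,\gamma^k$, as is true for $k=1$. Then it is independent of $\gamma^{k+1}$, and Lemma \ref{origin} and Proposition \ref{main} give the same two properties for $X^{k+1}$.
\end{proof}

The top particle of each level has a single barrier, so Skorokhod's lemma gives
\[
X^k_k(t)=\sup_{s\leq t}\bigl\{X^{k-1}_{k-1}(s)+\gamma^k_k(t)-\gamma_k^k(s)\bigr\}.
\]
Hence the largest particle of the Dyson process $X^n$ is
\[
X^n_n(t)=\sup_{0=t_0\leq t_1\leq\ldots\leq t_n=t}\;\sum_{k=1}^n\bigl\{\gamma^k_k(t_k)-\gamma^k_k(t_{k-1})\bigr\}.
\]
This is the identity of \cite{baryshnikov,gtw}, in the form for processes due to O'Connell and Yor \cite{oy}.

\section{Proof of the remaining lemma}

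\begin{proof}[Proof of Lemma \ref{origin}]
Uniqueness follows on applying \eqref{contract} from time $s$ and letting $s\downarrow0$.

For existence, $X_1$ and $X_{n+1}$ are given by Skorokhod's lemma. For $2\leq i\leq n$ let $X_i^s$ be the solution started at time $s>0$ from $Y_i(s)$. If $r<s$, then \eqref{contract} gives $|X_i^r-X_i^s|\leq Y_i(s)-Y_{i-1}(s)$ on $[s,\infty)$. So these solutions have a limit $X_i$ as $s\downarrow0$. By \eqref{contract} again, $X_i$ is a solution on every interval $[s,\infty)$, and it tends to $0$ at time $0$ because its barriers do.

To obtain \eqref{reflect} from time $0$ we check that $dL_i^\pm$ have finite mass near $0$. Put
\[
R=\bigl\{(X_i-Y_{i-1})^2+(Y_i-X_i)^2\bigr\}^{1/2},
\]
which is comparable to $Y_i-Y_{i-1}$. On $(0,\infty)$ It\^o's formula gives
\[
dL_i^-+dL_i^+=-dR+dM+A\,dt,
\]
where $M$ is a Brownian integral with bounded integrand and $|A|\leq C\sum_{j<k}(Y_k-Y_j)^{-1}$. By \eqref{mu} we have ${\mathbf E}|A(t)|\leq C't^{-1/2}$. So the expected mass of $[s,1]$ stays bounded as $s\downarrow0$.

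It remains to identify the law. For a bounded continuous function $g$ of $y$ alone, \eqref{intertwine} says that $\Lambda^+P_s^{n,+}g=P_s^{n+1,+}\Lambda^+g$. The function $\Lambda^+g$ is bounded and continuous on $W^{n+1}$, so letting $x\to0$ shows that the $y$-marginal of $\nu^n_s$ is $\mu^n_s$. We may therefore choose $\xi_s$, as a function of $Y(s)$ and an independent uniform variable, so that $(\xi_s,Y(s))$ has the law $\nu_s^n$. Let $\tilde X^s$ be the solution started from $\xi_s$ at time $s$, with the same $Y$ and $\gamma$. On $[s,\infty)$ the pair $(\tilde X^s,Y)$ is distributed as under ${\mathbf Q}^{n,+}_{0,0}$, while by \eqref{contract}
\[
\sup_{t\geq s}|\tilde X^s(t)-X(t)|\leq|\xi_s|+|X(s)|.
\]
The right side tends to zero in probability as $s\downarrow0$, so $(X,Y)$ has the law ${\mathbf Q}^{n,+}_{0,0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andres} S. Andres. Pathwise differentiability for SDEs in a convex polyhedron with oblique reflection. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 104--116.

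\bibitem{aow} T. Assiotis, N. O'Connell and J. Warren. Interlacing diffusions. {\em S\'eminaire de Probabilit\'es L}, Lecture Notes in Math. 2252, Springer (2019), 301--380.

\bibitem{baryshnikov} Yu. Baryshnikov. GUEs and queues. {\em Probab. Theory Related Fields} 119 (2001), 256--274.

\bibitem{bf} A. Borodin and P. L. Ferrari. Anisotropic growth of random surfaces in $2+1$ dimensions. {\em Comm. Math. Phys.} 325 (2014), 603--684.

\bibitem{bps} B. Budway, S. Pal and M. Shkolnikov. Intertwining diffusions and wave equations. arXiv:1306.0857.

\bibitem{dz} J.-D. Deuschel and L. Zambotti. Bismut-Elworthy's formula and random walk representation for SDEs with reflection. {\em Stochastic Process. Appl.} 115 (2005), 907--925.

\bibitem{dyson} F. J. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. {\em J. Math. Phys.} 3 (1962), 1191--1198.

\bibitem{gs} V. Gorin and M. Shkolnikov. Limits of multilevel TASEP and similar processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 18--27.

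\bibitem{gtw} J. Gravner, C. A. Tracy and H. Widom. Limit theorems for height fluctuations in a class of discrete space and time growth models. {\em J. Statist. Phys.} 102 (2001), 1085--1132.

\bibitem{oy} N. O'Connell and M. Yor. A representation for non-colliding random walks. {\em Electron. Comm. Probab.} 7 (2002), 1--12.

\bibitem{ry} D. Revuz and M. Yor. {\em Continuous Martingales and Brownian Motion}. Third edition, Springer (1999).

\bibitem{rp} L. C. G. Rogers and J. W. Pitman. Markov functions. {\em Ann. Probab.} 9 (1981), 573--582.

\bibitem{sun} Y. Sun. Laguerre and Jacobi analogues of the Warren process. With an appendix by A. Sarantsev. arXiv:1610.01635.

\bibitem{warren} J. Warren. Dyson's Brownian motions, intertwining and interlacing. {\em Electron. J. Probab.} 12 (2007), 573--590. arXiv:math/0509720.

\bibitem{ww} J. Warren and P. Windridge. Some examples of dynamics for Gelfand-Tsetlin patterns. {\em Electron. J. Probab.} 14 (2009), 1745--1769.

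\end{thebibliography}

\end{document}
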